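\documentclass[11pt]{scrartcl}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kriz}{K\v{r}\'{i}\v{z}}

\title{Explicit bounds for Euclidean Ramsey sets that are not subsoluble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Some Euclidean Ramsey sets embed in no finite set with a transitive soluble group of isometries. The existing proof that they are Ramsey gives no explicit bound on the dimension needed for $k$ colours. We show that dimension $C^k$ suffices for every cyclic quadrilateral, and for almost every set of $d+2$ points on a sphere in $\R^d$, where $C$ depends only on the set. For cyclic quadrilaterals with integer sides and diagonals we obtain a bound polynomial in a van der Waerden number, and hence quasipolynomial in $k$. The proofs are elementary apart from one theorem of Frankl and R\"odl.
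\end{abstract}

\section{Introduction}

For a finite subset $X$ of a Euclidean space and an integer $k\ge2$, let $n(X,k)$ be the least $n$ such that every $k$-colouring of $\R^n$ has a monochromatic congruent copy of $X$. The set $X$ is \emph{Ramsey} if $n(X,k)$ is finite for all $k$. Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{egmrss} proved that a Ramsey set must be \emph{spherical}, meaning that it lies on a sphere.

Call $X$ \emph{subtransitive} if it embeds in a finite set with a transitive group of isometries, and \emph{subsoluble} if the group can be taken to be soluble. \kriz~\cite{kriz} showed that subsoluble sets are Ramsey. Behague~\cite{behague} found that almost all of the Ramsey sets known in 2025 are subsoluble, and asked whether every Ramsey set is. The smallest test cases are cyclic quadrilaterals: Leader, Russell and Walters~\cite{lrw,kites} showed that almost all of these fail to be subtransitive, and Eberhard~\cite{eberhard} showed the same for sets of $d+2$ points on a sphere in $\R^d$.

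The qualitative picture was completed in 2026. P\'alv\"olgyi~\cite{palvolgyi} exhibited a spherical set that is not Ramsey, and a preprint of OpenAI~\cite{classification} characterised the Ramsey sets by a tensor condition. In particular every cyclic quadrilateral is Ramsey, so Behague's question has a negative answer.

Much less is known about the size of $n(X,k)$. If $|X|\ge2$ then $n(X,k)=\Omega(\log k)$, by the colouring of Larman and Rogers~\cite{lr}. Frankl and R\"odl~\cite{simplices} proved a matching upper bound for simplices and bricks. \kriz's argument uses Ramsey's theorem repeatedly and so gives far weaker bounds. The proof in~\cite{classification} passes through the Hales--Jewett theorem, ultrafilters and compactness, and states no bound. To our knowledge, no explicit upper bound was available for any Ramsey set that is not subsoluble. Our main result gives a single exponential bound for the sets of Leader, Russell and Walters and of Eberhard.

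\begin{theorem}\label{thm:main}
Let $X$ be either
\begin{enumerate}[(a)]
\item a spherical set of $d+2$ points in $\R^d$ that cannot be covered by two parallel hyperplanes, or
\item a cyclic quadrilateral.
\end{enumerate}
Then there is a constant $C=C(X)$ such that $n(X,k)\le C^k$ for all $k\ge2$.
\end{theorem}

Almost every set of $d+2$ points on a sphere in $\R^d$, with $d\ge2$, satisfies (a). The colourings are arbitrary, and the proof does not use the classification.

For a dense family of quadrilaterals we can do much better. Let $W(\ell,k)$ be the least $W$ such that every $k$-colouring of $\{1,\dots,W\}$ has a monochromatic arithmetic progression of length $\ell$.

\begin{theorem}\label{thm:integer}
Let $X$ be a cyclic quadrilateral whose six distances are rational multiples of one another. Then there are constants $\ell$ and $C$ such that $n(X,k)\le W(\ell,k)^C$ for all $k\ge2$.
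\end{theorem}

A recent preprint~\cite{progressions} shows that a subset of $\{1,\dots,N\}$ with no $\ell$-term progression has size $O(N\exp(-c(\log N)^{\varepsilon}))$, where $c,\varepsilon>0$ depend on $\ell$. With this input, Theorem~\ref{thm:integer} gives
\[n(X,k)\le\exp\big((\log 2k)^{C}\big).\]
That preprint is used only for this corollary. Both theorems fall short of the lower bound $\Omega(\log k)$, and we do not determine the true order of $n(X,k)$.

\subsection{Paper outline}

We first find a monochromatic affine image of $X$ whose scale we cannot prescribe, and then correct it. The correction rests on a simple observation. If two quadrilaterals of the same colour have diagonals crossing at the same point, then one diagonal from each forms a third monochromatic quadrilateral. A suitable choice of the two reflects part of the configuration in most coordinates. These reflections generate a group that is not compact, and $O(\log N)$ of them are enough to change the scale by a factor $N$. The proof in~\cite{classification} also has to remove an unknown scale, but does so by different means.

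Section~\ref{sec:prelim} sets up notation and Section~\ref{sec:fold} studies the reflections. Theorem~\ref{thm:main}(a) is proved in Section~\ref{sec:main}, where the first step is colour focusing in the form used by Graham and Solymosi~\cite{gs}. Section~\ref{sec:quad} deals with quadrilaterals, and Section~\ref{sec:open} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X=\{a_1,\dots,a_s\}$ is a spherical set of $s=d+2$ points that affinely spans $\R^d$. The letter $C$ denotes a positive constant that depends only on $X$ and may change from line to line.

\subsection{Rows and patterns}

Up to scaling, there is a unique non-zero $c\in\R^s$ with $\sum c_i=0$ and $\sum c_ia_i=0$. Since $X$ is spherical,
\begin{equation}\label{eq:sphere}
\sum_i c_i|a_i-y|^2=0\qquad\text{for all }y\in\R^d.
\end{equation}
Indeed, the sum does not depend on $y$, and it vanishes at the centre of the sphere. Write $c(S)=\sum_{i\in S}c_i$.

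A \emph{row} is a vector $t\in\R^s$ with $\sum c_it_i=0$, or equivalently the list of values of an affine function on $X$. We identify rows that differ by a constant vector. They then form a $d$-dimensional space $V$, with norm $\|t\|=\max_it_i-\min_it_i$. The indicator vector of $S$ is a row exactly when $c(S)=0$. So the hypothesis in Theorem~\ref{thm:main}(a) says that
\begin{equation}\label{eq:nocut}
c(S)\ne0\qquad\text{whenever }\emptyset\ne S\subsetneq\{1,\dots,s\}.
\end{equation}
The quadratic form $\kappa(t)=\sum c_it_i^2$ is well defined on $V$. A row is \emph{null} if $\kappa(t)=0$.

A \emph{pattern} in $\R^n$ is a list $U=(t^1,\dots,t^n)$ of rows, one for each coordinate. It determines points $U_i=(t^1_i,\dots,t^n_i)\in\R^n$ for $1\le i\le s$, up to a common translation. If $\Lambda$ is a linear map on $\R^n$, then the points $\Lambda U_i$ form a pattern $\Lambda U$. Write $t^{\otimes2}=t\otimes t$ and put
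\[G(U)=\sum_{j}(t^j)^{\otimes2}.\]
This symmetric tensor determines all the distances $|U_i-U_{i'}|$. The $d$ coordinates of $X$ form a pattern whose tensor $G_X$ is positive definite, and any pattern with $G(U)=G_X$ is a congruent copy of $X$.

Fix a norm on the symmetric tensors over $V$. Let $\cH$ be the kernel of the linear functional that sends $t^{\otimes2}$ to $\kappa(t)$. By~\eqref{eq:sphere}, $G_X\in\cH$.

\begin{lemma}\label{lem:cone}
There are null rows $u_1,\dots,u_h$ of norm $1$ and a constant $\varepsilon>0$ with the following property. If $G,P_1,\dots,P_h\in\cH$ satisfy $\|G-G_X\|\le\varepsilon$ and $\|P_l-u_l^{\otimes2}\|\le\varepsilon$ for all $l$, then $G=\sum_l\alpha_lP_l$ with $0<\alpha_l\le C$.
\end{lemma}
\begin{proof}
A positive definite element of $\cH$ has the form $\sum_j(t^j)^{\otimes2}$ with $\sum_j\kappa(t^j)=0$. If $\kappa(t^1)>0>\kappa(t^2)$, replace $t^1,t^2$ by $t^1\cos\phi+t^2\sin\phi$ and $-t^1\sin\phi+t^2\cos\phi$. This leaves the tensor unchanged, and for some $\phi$ the first new row is null. Repeating this, we may assume that every $t^j$ is null.

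Apply this to the tensors $G_X\pm H$, where $H$ runs over a basis of $\cH$ consisting of very small elements. Averaging, we get $G_X=\sum_l\beta_lu_l^{\otimes2}$, where all $\beta_l>0$, the $u_l$ are null rows of norm $1$, and the $u_l^{\otimes2}$ span $\cH$. For small $\varepsilon$, the map $\alpha\mapsto\sum\alpha_lP_l$ is onto $\cH$ and has a right inverse of bounded norm. Hence $G=\sum\alpha_lP_l$ with $\alpha_l=\beta_l+O(\varepsilon)$.
\end{proof}

We fix $u_1,\dots,u_h$ and $\varepsilon$ for the rest of the paper.

\subsection{Reflections}

Suppose that $c(S)\ne0$. Each row has a unique representative $t$ with $\sum_{i\in S}c_it_i=0$. Let $R_St$ be obtained from this representative by changing the sign of $t_i$ for every $i\in S$. The result is again a row. Thus $R_S$ is a linear involution of $V$ that preserves $\kappa$, and we call it a \emph{reflection}. For a general representative, $R_S$ reflects the entries indexed by $S$ in the point $\sum_{i\in S}c_it_i/c(S)$.

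\subsection{Densities}

As $\R^n$ is an abelian group, it has a translation-invariant, finitely additive probability measure defined on all subsets. Fix one for each $n$ and call it \emph{density}. Given a colouring of $\R^n$ and a pattern $U$, let $\Phi(U)$ be the density of the set of $z$ for which $z+U_1,\dots,z+U_s$ all have the same colour. This does not depend on the representatives of the rows. For $\sigma\in\{\pm1\}^n$, let $\sigma U$ be the pattern with rows $\sigma_jt^j$, and let $\overline\Phi(U)$ be the average of $\Phi(\sigma U)$ over all $\sigma$.

We need the following theorem on codes with a forbidden distance.

\begin{theorem}[Frankl and R\"odl~\cite{forbidden}]\label{thm:FR}
For every $\eta>0$ there is $\gamma>0$ such that the following holds for all large $M$. If $D$ is even and $\eta M<D<(1-\eta)M$, then every set of more than $(2-\gamma)^M$ binary words of length $M$ contains two words at Hamming distance exactly $D$.
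\end{theorem}

\section{Null rows can be folded}\label{sec:fold}

The next lemma says that reflections shrink every null row at an exponential rate. We will later apply the same reflections in reverse order to enlarge a configuration.

\begin{lemma}\label{lem:fold}
Suppose that $X$ satisfies~\eqref{eq:nocut}, or that $X$ is a cyclic quadrilateral other than a rectangle. Then there is $\theta\in(0,1)$ such that every null row $t$ begins a sequence $t=t^{(0)},t^{(1)},\dots$, each term a reflection of the previous one, with $\|t^{(j)}\|\le C\theta^j\|t\|$.

For a quadrilateral, the null rows form two lines in $V$, and the sequence can be chosen to alternate between them.
\end{lemma}
\begin{proof}
Assume~\eqref{eq:nocut}. It is enough to find one reflection that shrinks $t$ by a fixed factor. Normalise so that $\min t_i=0$ and $\max t_i=1$, and define
\[F(x)=\sum_ic_i\max(x-t_i,0)\qquad(0\le x\le1).\]
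Then $F(0)=F(1)=0$ and
\[\int_0^1F=\frac12\sum_ic_i(1-t_i)^2=\frac12\kappa(t)=0.\]
Between consecutive values of $t$, the function $F$ is linear with slope $c(S)$ for some proper non-empty $S$. Let $\mu>0$ and $\mu'$ be the least and greatest values of $|c(S)|$ over such $S$. One of these intervals has length at least $1/s$, so $\int_0^1|F|\ge\mu/(4s^2)$.

Choose $\eta\in(0,1/2)$ with $2\mu'\eta^2<\mu/(4s^2)$. The integral of $|F|$ over $[0,\eta]\cup[1-\eta,1]$ is at most $\mu'\eta^2$. If $F$ had constant sign on $[\eta,1-\eta]$, then $\int_0^1F=0$ would give $\int_0^1|F|\le2\mu'\eta^2$, which is false. So $F(y)=0$ for some $y\in[\eta,1-\eta]$.

Let $S=\{i:t_i<y\}$. The equation $F(y)=0$ says that $y=\sum_{i\in S}c_it_i/c(S)$. Hence $R_St$ has entries $y+|t_i-y|$, and $\|R_St\|\le1-\eta$.

\medskip
Now let $X$ be a cyclic quadrilateral. No three vertices are collinear, so every $c_i$ is non-zero and no non-zero row is constant on three vertices. If $t$ and $t'$ are non-zero rows vanishing on $\{1,2\}$ and $\{1,3\}$ respectively, then $\sum c_it_it_i'=c_4t_4t_4'\ne0$. So $\kappa$ is not identically zero. In the basis given by the two coordinates of $X$ it has trace zero, by~\eqref{eq:sphere}. It is therefore non-degenerate and indefinite, and the null rows form two lines.

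We have $c_1+c_2=0$ exactly when $a_1a_2$ is parallel to $a_3a_4$. As $X$ is not a rectangle, at most one of the three pairings of the vertices gives parallel chords. After relabelling, $R=R_{\{1,2\}}$ and $R'=R_{\{1,3\}}$ are both defined. The reflection $R$ fixes the rows that are constant on $\{1,2\}$ and negates those that are constant on $\{3,4\}$. It has determinant $-1$ and preserves $\kappa$, so it swaps the two null lines. The same holds for $R'$.

Thus $R'R$ acts on the null lines by scalars $\lambda$ and $1/\lambda$. The eigenlines of $R$ and $R'$ are different, so $R'\ne\pm R$ and $|\lambda|\ne1$. Each null line is therefore contracted by either $R'R$ or its inverse $RR'$. Applying $R$ and $R'$ alternately, in the appropriate order, gives the sequence.
\end{proof}

\section{Sets of $d+2$ points are Ramsey in dimension $C^k$}\label{sec:main}

Assume that $X$ satisfies the hypothesis of Lemma~\ref{lem:fold}, and fix such a sequence $u_l^{(j)}$ for each $u_l$. The following definition describes a supply of monochromatic configurations whose size and shape are only loosely controlled.

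\begin{definition}
A \emph{seed family} with parameters $(m,\delta,N,L)$ is a finite non-empty family $\cS$ of patterns in $\R^m$, divided into at most $N$ classes, with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item For every $n$, every $k$-colouring of $\R^n$ and every linear map $\Lambda:\R^m\to\R^n$, the average of $\Phi(\Lambda U)$ over $U\in\cS$ is at least $\delta$.
\item All patterns in a class $g$ have the same tensor $G_g$. It lies in $\cH$, and $\|G_g\|\le N$.
\item There are $L_1,\dots,L_h\in\{L,L+1\}$ such that, for each class $g$ and each $l$, some scalar multiple $r_{g,l}$ of $u_l^{(L_l)}$ with $\|r_{g,l}\|\ge1$ is a row of every pattern in $g$.
\end{enumerate}
\end{definition}

Both theorems come from the following lemma.

\begin{lemma}\label{lem:key}
There is a constant $C_1=C_1(X)$ such that, if a seed family exists with $N\ge2$ and $L\ge C_1\log N$, then
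\[n(X,k)\le C^L\,m\log(2k/\delta).\]
\end{lemma}

We postpone its proof and first deduce Theorem~\ref{thm:main}(a). The seed family will be built by repeating one simple step.

\begin{lemma}\label{lem:step}
There is an absolute constant $K$ with the following property. Let $A\subset\R^n$ have density at least $\delta$, let $\Lambda:\R^m\to\R^n$ be linear, and let $\beta\in\R$. Let $M\ge K\log(2/\delta)$ be a multiple of $4$, and let $B$ be a set of coordinates of $\R^m$ whose size is a multiple of $M$. Then there are disjoint sets $B^+,B^-\subset B$, each of size $|B|/4$, such that $A\cap(A-\Lambda v)$ has density at least $8^{-M}$, where $v=\beta(1_{B^+}-1_{B^-})$.
\end{lemma}
\begin{proof}
Divide $B$ into $M$ equal groups, and regard a word $w\in\{0,1\}^M$ as a vector supported on $B$ and constant on each group. At least $2^M/(M+1)$ words have exactly $M/2$ ones. Call these words balanced.

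For a set of $z$ of density at least $\delta/2$, at least a $\delta/2$ fraction of the balanced words satisfy $z+\beta\Lambda w\in A$. If $K$ is large, Theorem~\ref{thm:FR} gives two such words $w,w'$ at distance $M/2$. Some one pair $(w,w')$ serves for a set of $z$ of density at least $4^{-M}\delta/2\ge8^{-M}$. Both words are balanced, so $v=\beta(w'-w)$ has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Relabel so that $|c_s|$ is maximal. For $i<s$, let $e_i$ be the row with $i$th entry $1$, last entry $-c_i/c_s$, and all other entries $0$. Then
\[\kappa(e_i)=c_i(1+c_i/c_s),\]
and by~\eqref{eq:nocut} this has the same sign as $c_i$. Both signs occur among $c_1,\dots,c_{s-1}$, since otherwise $a_s$ would lie in the convex hull of the other points, which is impossible on a sphere.

The integer $L$ will be chosen at the end, and no constant below depends on it. Let $r_l=u_l^{(L)}/\|u_l^{(L)}\|$, represented with entries $r_{l,i}\in[0,1]$. Then $r_l=\sum_{i<s}r_{l,i}e_i$.

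We carry out $k$ rounds, each consisting of $H=h(s-1)+1$ applications of Lemma~\ref{lem:step}. Let $M_0$ be the least multiple of $4$ that is at least $K\log2k$, and put $M_\nu=K_1^\nu M_0$, where $K_1$ is a fixed integer with $K_1\ge1+3K$. Then
\[M_\nu\ge K\log\big(2k\cdot8^{M_{\nu-1}}\big).\]
So the $\nu$th application can use $M=M_\nu$, even if the density left by the previous one has been divided by $k$. Put $b=4^sM_{kH}$ and $m=k(h+1)b$, so that $m\le C^k$. Each round receives its own $h+1$ blocks of $b$ coordinates in $\R^m$. Fix a $k$-colouring of $\R^n$ and a linear map $\Lambda:\R^m\to\R^n$.

\medskip\noindent\emph{One round.}
We start with a set $A\subset\R^n$ and the zero pattern. A \emph{step} with data $(B,\beta,i)$, where $i<s$, applies Lemma~\ref{lem:step} and replaces the current set $A'$ by $A'\cap(A'-\Lambda v)$. It also adds $\beta e_i$ to the rows in $B^+$ and subtracts $\beta e_i$ from the rows in $B^-$. Among the first $s-1$ points of the pattern, this moves the $i$th by $v$ and fixes the others.

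In every step below, the rows in $B$ are all equal beforehand. The cross terms therefore cancel, and the tensor of the pattern increases by exactly $\frac12|B|\beta^2e_i^{\otimes2}$.

For each $l\le h$, begin with $B$ equal to the $l$th block. For $i=1,\dots,s-1$ in turn, take a step with data $(B,r_{l,i},i)$ and then replace $B$ by $B^+$. After these steps the rows in $B$ all equal $r_l$.

The sum of $\kappa$ over all rows is now a number $\kappa_0$ that does not depend on the choices made, and $|\kappa_0|\le Cb$. Choose $i<s$ and $|\beta|\le C$ with $\kappa_0+\frac12b\beta^2\kappa(e_i)=0$. Take one more step with this $\beta$ and $i$, using the last block as $B$.

The resulting pattern $U$ contains each of $r_1,\dots,r_h$ as a row. Its tensor is an element $G_0$ of $\cH$, the same in every round, with $\|G_0\|\le Cb$. If $z$ lies in the final set, then adding to $z$ any subset sum of the vectors $\Lambda v$ gives a point of $A$. In particular, $z+\Lambda U_i\in A$ for all $i<s$.

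\medskip\noindent\emph{Focusing.}
Let $Z_0=\R^n$. Given $Z_{j-1}$, let $A_j$ be a monochromatic subset of $Z_{j-1}$ with at least $1/k$ of its density. If $j\le k$, run the $j$th round on $A_j$ to obtain a pattern $U^j$, translated so that $U^j_s=0$. Put
\[Z_j=\{z:z+\Lambda U^j_i\in A_j\text{ for all }i<s\}.\]
This set has density at least $8^{-M_{jH}}$.

Two of the sets $A_1,\dots,A_{k+1}$ have the same colour, say $A_j$ and $A_{j'}$ with $j<j'$. Let $U=U^j+\dots+U^{j'-1}$ and take $z\in A_{j'}$. For $i<s$ we have $z+\Lambda U_i^{j'-1}\in A_{j'-1}\subset Z_{j'-2}$. Continuing downwards gives $z+\Lambda U_i\in A_j$. Also $z+\Lambda U_s=z\in A_{j'}$. Hence
\[\Phi(\Lambda U)\ge8^{-M_{kH}}/k.\]

Let $\cS$ be the family of all patterns $U$ that can arise in this way, over all choices of $j$, $j'$ and the sets $B^\pm$. Each coordinate has at most $3^s$ possible rows, so $|\cS|\le3^{sm}$, and (S1) holds with $\delta=C^{-m}$. Classify the patterns by $j'-j$. Different rounds use disjoint coordinates, so $G(U)=(j'-j)G_0$. Thus (S2) and (S3) hold with $N=Cm$ and $L_l=L$.

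Finally, take $L=\lceil C_1\log N\rceil\le Ck$. Lemma~\ref{lem:key} gives $n(X,k)\le C^k$.
\end{proof}

It remains to prove Lemma~\ref{lem:key}. We first show how to apply a reflection to most of the rows in a chosen set of coordinates while keeping $\overline\Phi$ positive.

\begin{lemma}\label{lem:exchange}
For every integer $q\ge2$ there is $K_q$ with the following property. Fix a $k$-colouring of $\R^n$, a reflection $R_S$, and a pattern $U$ with $\overline\Phi(U)\ge\delta$. Let $M\ge K_q\log(2k/\delta)$ be a multiple of $2q$, and let $B$ be a set of coordinates whose size is a multiple of $M$. Then there is $B'\subset B$ with $|B'|=(1-1/q)|B|$ such that the pattern $U'$, obtained by applying $R_S$ to the rows in $B'$, satisfies $\overline\Phi(U')\ge8^{-M}$.
\end{lemma}
\begin{proof}
Represent every row $t$ of $U$ so that $\sum_{i\in S}c_it_i=0$. Divide $B$ into $M$ equal groups. Regard $w\in\{\pm1\}^M$ as a sign vector that is constant on each group and equal to $1$ outside $B$. We measure sets of pairs $(z,\sigma)$ by averaging density over $\sigma\in\{\pm1\}^n$.

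For each $w$, the pairs for which $z+\sigma wU$ is monochromatic have measure $\overline\Phi(U)\ge\delta$. So for a set of pairs of measure at least $\delta/2$, this configuration is monochromatic for at least $2^M\delta/2$ words $w$. At least $2^M\delta/(2k)$ of these words give the same colour. If $K_q$ is large, Theorem~\ref{thm:FR} yields two of them, $w$ and $w'$, at distance $(1-1/q)M$. Some one choice of $(w,w')$ serves for a set of pairs of measure at least $4^{-M}\delta/2\ge8^{-M}$.

Let $B'$ be the union of the groups on which $w$ and $w'$ differ. For each such pair $(z,\sigma)$, take the points indexed by $S$ from $z+\sigma w'U$, and the remaining points from $z+\sigma wU$. These $s$ points have the same colour, and they form the configuration $z+\sigma wU'$. Since $\sigma w$ is uniformly distributed, $\overline\Phi(U')\ge8^{-M}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
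We will place many weighted copies of a seed in orthogonal subspaces, with separate blocks reserved for each class. Once the class is known, we enlarge rows in its own blocks only. The weights are chosen in advance so that every class leads to exactly $G_X$.

\medskip\noindent\emph{The weights.}
Let $q$ be a large integer depending only on $X$, and put $\rho=1-1/q$. We may assume that $\rho\ge\theta$. Define
\[P_l=u_l^{\otimes2}+\frac1q\sum_{j=1}^{L_l}\rho^{-j}\big(u_l^{(j)}\big)^{\otimes2}-\rho^{-L_l}\big(u_l^{(L_l)}\big)^{\otimes2}.\]
All the rows appearing here are null, so $P_l\in\cH$. By Lemma~\ref{lem:fold},
\[\|P_l-u_l^{\otimes2}\|\le\frac Cq\sum_{j\ge1}\theta^j+C\theta^L\le\varepsilon,\]
provided that $q$ and $C_1$ are large enough.

Put $a=\varepsilon/N$. By (S2) and Lemma~\ref{lem:cone}, for each class $g$ we can write
\begin{equation}\label{eq:target}
G_X=aG_g+\sum_l\alpha_{g,l}P_l,\qquad0<\alpha_{g,l}\le C.
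\end{equation}
Write $r_{g,l}=\lambda_{g,l}u_l^{(L_l)}$. By (S3) and Lemma~\ref{lem:fold}, $\lambda_{g,l}^{-2}\le C\theta^{2L_l}$. Hence
\[a_{g,l}:=\alpha_{g,l}\,\lambda_{g,l}^{-2}\,\rho^{-L_l}\le C\theta^L.\]
There are at most $hN$ of these numbers. So $a_0:=a-\sum_{g,l}a_{g,l}$ is positive if $C_1$ is large enough.

\medskip\noindent\emph{The space.}
Let $M_0$ be the least multiple of $2q$ that is at least $K_q\log(2k/\delta)$. Put $M_\nu=K_2^\nu M_0$, where $K_2$ is a fixed integer with $K_2\ge1+3K_q$. Then $M_{\nu+1}\ge K_q\log(2k\cdot8^{M_\nu})$, so Lemma~\ref{lem:exchange} can be applied repeatedly with $M=M_0,M_1,\dots$. Let $b=q^{L+1}M_{h(L+1)}$.

Let $\R^n$ be the orthogonal sum of one copy of $\R^m$ and, for each pair $(g,l)$, a block of $b$ further copies. Then
\[n\le m(1+hNb)\le C^Lm\log(2k/\delta).\]
Define $\Lambda:\R^m\to\R^n$ to multiply by $\sqrt{a_0}$ in the first copy, and by $\sqrt{a_{g,l}/b}$ in each copy of block $(g,l)$. Then $G(\Lambda U)=aG(U)$ for every pattern $U$.

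\medskip\noindent\emph{The reflections.}
Fix a $k$-colouring of $\R^n$. Apply (S1) to each of the linear maps $\sigma\Lambda$ and average over $\sigma$. This gives $U\in\cS$ with $\overline\Phi(\Lambda U)\ge\delta$. Let $g$ be the class of $U$.

For each $l$, block $(g,l)$ contains $b$ coordinates whose row is $\xi u_l^{(L_l)}$, where $\xi=\lambda_{g,l}\sqrt{a_{g,l}/b}$. Call these coordinates active. For $j=L_l,\dots,1$ in turn, apply Lemma~\ref{lem:exchange} to the active set, using the reflection that interchanges $u_l^{(j)}$ and $u_l^{(j-1)}$, and let $B'$ be the new active set. There are at most $h(L+1)$ applications in total. The size of every active set is a multiple of $M_{h(L+1)}$, so all of them are permitted.

At the end, $\rho^{L_l}b$ of the $b$ coordinates have row $\xi u_l$. For each $1\le j\le L_l$, a further $\rho^{L_l-j}b/q$ of them have row $\xi u_l^{(j)}$. The tensor of the pattern has therefore increased by
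\[b\,\xi^2\rho^{L_l}P_l=\alpha_{g,l}P_l.\]
After every $l$ has been treated, we have a pattern $U'$ with $\overline\Phi(U')>0$, and $G(U')=G_X$ by~\eqref{eq:target}. So some translate of some $\sigma U'$ is monochromatic, and it is a congruent copy of $X$.
\end{proof}

\section{Quadrilaterals with integer distances need only van der Waerden numbers}\label{sec:quad}

For a quadrilateral, a seed family can consist of multiples of a single null row.

\begin{lemma}\label{lem:vdw}
Let $X$ be a cyclic quadrilateral other than a rectangle. Suppose that some non-zero null row $\tau$ has all its entries in $\{0,\dots,\ell-1\}$. Then $n(X,k)\le W(\ell,k)^C$.
\end{lemma}

We first use this lemma to finish the proofs of both theorems. Rectangles are bricks, so they satisfy $n(X,k)=O(\log k)$ by~\cite{simplices}, and we may exclude them.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If~\eqref{eq:nocut} holds then part (a) applies. Otherwise $c(S)=0$ for some pair $S$, and the indicator vector of $S$ is a null row. Lemma~\ref{lem:vdw} with $\ell=2$ then gives $n(X,k)\le(k+1)^C$.
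\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Label the vertices so that the lines $a_1a_2$ and $a_3a_4$ meet at a point $y$. Write $a_i=y+\tau_ip$ for $i=1,2$, and $a_i=y+\tau_ip'$ for $i=3,4$, where $p$ and $p'$ are unit vectors. Since $p$ and $p'$ are independent, the relation $\sum c_ia_i=0$ gives
\[c_1\tau_1+c_2\tau_2=c_3\tau_3+c_4\tau_4=0.\]
So $\tau$ is a row. It is non-zero because $\tau_1\ne\tau_2$, and it is null by~\eqref{eq:sphere}.

The intersecting chords theorem gives $\tau_1\tau_2=\tau_3\tau_4\ne0$. Therefore the triangles $ya_1a_3$ and $ya_4a_2$ are similar, as are $ya_1a_4$ and $ya_3a_2$. This gives
\[\left|\frac{\tau_4}{\tau_1}\right|=\frac{|a_2-a_4|}{|a_1-a_3|},\qquad\left|\frac{\tau_3}{\tau_1}\right|=\frac{|a_2-a_3|}{|a_1-a_4|}.\]
It follows that every ratio $\tau_i/\tau_1$ is rational. After scaling $\tau$ and adding a constant, its entries are non-negative integers, and Lemma~\ref{lem:vdw} applies.
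\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vdw}]
Put $W=W(\ell,k)$, and let $\cS$ consist of the one-row patterns $e\tau$ for $e=1,\dots,W$, each in its own class.

Fix a $k$-colouring of $\R^n$ and a linear map $\Lambda:\R\to\R^n$. For every $z$, the points $z+\Lambda1,\dots,z+\Lambda W$ include a monochromatic progression of length $\ell$. So there are $x,e\in\{1,\dots,W\}$ such that the four points $z+\Lambda(x+e\tau_i)$ have the same colour. By translation invariance, $W\sum_e\Phi(\Lambda(e\tau))\ge1$. Thus (S1) holds with $m=1$ and $\delta=W^{-2}$.

Since $\tau$ is null, (S2) holds with $N=CW^2$. Take $L=\lceil C_1\log N\rceil$, and use the alternating sequences from Lemma~\ref{lem:fold}. For each $l$, one of $u_l^{(L)}$ and $u_l^{(L+1)}$ is a multiple of $\tau$, which gives (S3). As $W>k$, Lemma~\ref{lem:key} now gives $n(X,k)\le W^C$.
\end{proof}

\section{Open questions}\label{sec:open}

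The main question is whether the bound of Frankl and R\"odl for simplices holds in general.

\begin{question}
Is $n(X,k)=O(\log k)$ for every Ramsey set $X$? Is this true for every cyclic quadrilateral?
\end{question}

Lemma~\ref{lem:key} costs only a power of $N$. The exponential loss in Theorem~\ref{thm:main} arises in the $k$ rounds of focusing. A seed family with $m$, $N$ and $\log(1/\delta)$ all polynomial in $k$, and with $L=\lceil C_1\log N\rceil$, would give a polynomial bound.

We used~\eqref{eq:nocut} mainly to keep the slopes in Lemma~\ref{lem:fold} away from zero. For quadrilaterals, its failure makes the problem easier.

\begin{question}
Is $n(X,k)\le C^k$ for every spherical set of $d+2$ points that affinely spans $\R^d$?
\end{question}

Finally, Lemma~\ref{lem:exchange} needs a splitting of $X$ into two parts that can move separately. Five points on a circle have no such splitting, because any three of them determine an affine image of the whole set.

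\begin{question}
Is $n(X,k)\le\exp(k^C)$ when $X$ is a cyclic pentagon?
\end{question}

\end{document}
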